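# Well-Founded Semantics of Logic Programs with Recursive Aggregates over the Integers

Claude

*Autonomous unpublished manuscript*

## Abstract

Recursive aggregates often compute numbers that do not occur in the input, such as distances, costs and budgets. The well-founded model of such a program is the limit of a transfinite iteration. Existing decision procedures either fix a finite universe or forbid recursion through the negation of numeric atoms. We determine the data complexity of the well-founded semantics without either restriction, for programs in which numeric atoms express bounds and arithmetic is linear. Recursion through #min, #max, #sum and negation may be arbitrary. We prove that every finite value in the well-founded model has polynomial length. Deciding truth in the model is $\Pi_2^p$-complete, and the language captures $\Pi_2^p$ on ordered databases. We then locate the source of this hardness. It takes three features in one cycle of computed values: minimization or negation, addition of recursive values, and numbers of both signs. If every cycle lacks one of them, the model is computable in polynomial time, whatever monotone and antimonotone aggregates are used as conditions. One of the three tractable cases is polynomial-time equivalent to solving mean-payoff games.

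## 1. Introduction

Negation and aggregation have been studied together in logic programming for about 35 years. For negation, the well-founded semantics (Van Gelder, Ross, & Schlipf, 1991) gives every program one model, computable in polynomial time in the size of the data. Kemp and Stuckey (1991), Van Gelder (1992), and Ross and Sagiv (1997) sought a comparable treatment of recursive aggregates. In motivating examples such as shortest paths, the aggregate produces a new number, which is fed back into the recursion.

Alviano, Calimeri, Faber, Leone, and Perri (2011) defined unfounded sets for monotone and antimonotone aggregates, and proved that the resulting semantics is tractable. Their universe is the finite set of constants in the program, so an aggregate can test a number but cannot create one. Over the integers the definition remains meaningful, but the iteration becomes transfinite and no longer gives an algorithm.

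Some restriction is needed, since Datalog with addition is undecidable. The established one is *limit Datalog* (Kaminski, Cuenca Grau, Kostylev, Motik, & Horrocks, 2017), where a derived numeric fact states a bound on a value. Its data complexity is coNP-complete without negation and $\Delta_2^p$-complete with stratified negation (Kaminski et al., 2018). Under the stable model semantics, Kaminski, Cuenca Grau, Kostylev, and Horrocks (2020) found unrestricted negation undecidable, and recovered decidability by stratifying negation on numeric predicates.

This paper removes stratification, under the well-founded semantics and with linear arithmetic. Its contributions are the following.

- We prove that all finite values in the well-founded model have polynomially many bits (Theorem 5).

- We show that truth and falsity in the well-founded model are $\Pi_2^p$-complete in data complexity (Theorems 6 and 8). Hardness holds for a program of seven rules on databases that contain no numbers.

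- We show that the language captures $\Pi_2^p$ on ordered databases (Corollary 9). It thus has the expressive power of cautious reasoning in disjunctive Datalog (Eiter, Gottlob, & Mannila, 1997).

- We give a polynomial-time algorithm for programs in which no cycle of values combines all three features used in the hardness proof (Theorem 10 and Corollary 11). Conditions in rule bodies are unrestricted, so this contains the tractability theorem of Alviano et al. One case uses the recent polynomial-time solvability of mean-payoff games, and we show that this dependence cannot be avoided.

Section 2 introduces the language and Section 3 its semantics. Section 4 bounds the size of the well-founded model. Section 5 determines its complexity, and Section 6 treats the tractable programs. Related work and conclusions follow in Sections 7 and 8.

## 2. The $\mathrm{LP}^{\mathcal A}_{\mathbb Z}$ Language

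We write $\overline{\mathbb Z}$ for $\mathbb Z\cup\{-\infty,+\infty\}$. Numbers are coded in binary, and vectors are ordered entrywise.

### 2.1 Syntax

*Database predicates* are finite relations over objects and integers, given as input. *Numeric predicates* are defined by rules. A *numeric atom* $p(t_1,\dots,t_j)$ has objects or object variables as arguments and denotes a value in $\overline{\mathbb Z}$.

An *aggregate term* is an integer, a numeric atom, or an expression
$$f\{w_1:C_1;\ \dots;\ w_m:C_m\}.$$
Here $f$ is #min, #max or #sum, each $w_i$ is an integer or a numeric atom, and each $C_i$ is a possibly empty conjunction of database atoms. A *linear term* has the form $c_0+c_1K_1+\dots+c_jK_j$, with integers $c_i$ and *numeric variables* $K_i$. Any integer may be replaced by an arithmetic expression in variables bound by database atoms.

A *literal* is $v\ge s$ or $\mathtt{not}\ v\ge s$, for an aggregate term $v$ and a linear term $s$. A *rule* has the form
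$$a\ge s\ \leftarrow\ C,\ L_1,\dots,L_m,$$
where $a$ is a numeric atom, $C$ is a conjunction of possibly negated database atoms, and the $L_i$ are literals. A *program* is a finite set of rules.

An ordinary atom $q$ abbreviates $q\ge0$, and linear constraints are literals with $v=0$. Quantities to be minimized are stored with the opposite sign. A count is a sum of atoms with values 0 and 1.

### 2.2 Program Instantiation and Valuations

Given a database, we instantiate all variables except the numeric ones and evaluate the database atoms. The result is a *semi-ground* program, in which every aggregate has an explicit finite list of arguments. For a fixed program this takes polynomial time.

From now on, $\mathcal P$ is a semi-ground program with $n$ numeric atoms. The number of numeric variables in a rule is bounded by a fixed constant. "Polynomial" refers to the size of $\mathcal P$.

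A *valuation* is a vector $x\in\overline{\mathbb Z}^n$. It gives each aggregate term $v$ a value $v(x)$, which is monotone in $x$. A sum is $-\infty$ if one of its arguments is, and otherwise is $+\infty$ if one of its arguments is. Empty sums, minima and maxima are $0$, $+\infty$ and $-\infty$.

For valuations $x,y$, let $F_a(x,y)$ be the supremum of the values of $s$, taken over

- all rules with a head $a\ge s$, and
- all integer values of the numeric variables for which the positive literals hold in $x$ and the negative literals hold in $y$.

The operator $F$ is monotone in $x$ and antimonotone in $y$.

### 2.3 Functional Programs

For an aggregate term $v$ we use two abbreviations:

- $a\ge v\leftarrow B$ stands for $a\ge K\leftarrow v\ge K,\ B$;
- $a\ge -v\leftarrow B$ stands for $a\ge K\leftarrow \mathtt{not}\ v\ge 1-K,\ B$.

A program is *functional* if all its rules have these forms and each $B$ is a conjunction of *tests*. A test is a literal without numeric variables. In Section 6 we also admit as a test any monotone or antimonotone condition on valuations that is decidable in polynomial time. This includes all aggregate literals of the language of Alviano et al. (2011). For a functional program, $F_a(x,y)$ is the maximum of $v(x)$, respectively $-v(y)$, over the rules for $a$ whose tests hold.

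**Example 1** In the following program, $near(Y)$ is minus the distance of $Y$ from a source. A node is closed if the station that guards it is within a given distance from a source.
$$
\begin{array}{l}
near(X)\ge 0\ \leftarrow\ source(X).\\
near(Y)\ge \#\mathtt{sum}\{near(X);\,-W\}\ \leftarrow\ edge(X,Y,W),\ \mathtt{not}\ closed(Y).\\
closed(Y)\ \leftarrow\ guards(X,Y,R),\ near(X)\ge -R.
\end{array}
$$
The program is functional. It creates new numbers and is not stratified.

## 3. Unfounded Sets and Well-Founded Semantics

The *ground rules* of $\mathcal P$ are obtained by giving integer values to the numeric variables and then lowering the bound in the head by any non-negative amount. The ground atoms are the statements $a\ge k$. A set of ground atoms determines a valuation, which assigns to $a$ the supremum of its bounds in the set. Positive literals are then monotone, and negative literals are antimonotone.

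We write a partial interpretation as a pair $(T,U)$, consisting of the true atoms and the atoms that are not false. The definitions of Alviano et al. (2011) then read as follows.

**Definition 1 (Well-Founded Model)** A set $\mathcal X$ of ground atoms is *unfounded* with respect to $(T,U)$ if every ground rule with head in $\mathcal X$ has an antimonotone literal that fails in $T$ or a monotone literal that fails in $U\setminus\mathcal X$.

The operator $\mathcal W_{\mathcal P}$ maps $(T,U)$ to $(T',U')$. The set $T'$ consists of the heads of the ground rules whose monotone literals hold in $T$ and whose antimonotone literals hold in $U$. The set $U'$ is the complement of the greatest unfounded set. The *well-founded model* is the fixpoint of $\mathcal W_{\mathcal P}$ with least $T$ and greatest $U$.

**Example 2** Consider the rules $a\ge0$, $\ a\ge\#\mathtt{sum}\{a;1\}$ and $q\leftarrow\mathtt{not}\ a\ge K$. The atom $q$ is false in the well-founded model. It becomes unfounded only after $\omega$ iterations, when all bounds on $a$ have been derived.

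We will use the alternating form of this semantics (Van Gelder, 1993). Let $\Gamma(x)$ be the least fixpoint of $y\mapsto F(y,x)$, and note that $\Gamma$ is antimonotone. Let $t$ be the least fixpoint of the monotone map $x\mapsto F(x,\Gamma(x))$, and let $u=\Gamma(t)$. By the Knaster–Tarski theorem,
$$F(y,x)\le y\ \Rightarrow\ \Gamma(x)\le y,\qquad\qquad F(x,\Gamma(x))\le x\ \Rightarrow\ t\le x. \tag{1}$$

**Proposition 1** The valuation $t$ is the least fixpoint of $\Gamma\circ\Gamma$, and $t\le u$. In the well-founded model, $a\ge k$ is true if and only if $t_a\ge k$, and false if and only if $u_a<k$.

**Proof.** From $t=F(t,\Gamma(t))$ we get $\Gamma(\Gamma(t))\le t$. Every fixpoint $x$ of $\Gamma\circ\Gamma$ satisfies $x=F(x,\Gamma(x))$, so $x\ge t$. Hence $t$ is the least fixpoint of $\Gamma\circ\Gamma$. Since $u$ is also a fixpoint, $t\le u$.

A set is unfounded exactly when its complement $Y$ contains every head that is derived with the monotone literals evaluated in $Y\cap U$ and the antimonotone ones in $T$. Both $T'$ and $U'$ are therefore closed under lowering bounds, and can be identified with valuations. On valuations, $\mathcal W_{\mathcal P}(x,y)$ consists of $F(x,y)$ and the least fixpoint of $y'\mapsto F(\min(y',y),x)$.

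The pair $(t,u)$ is a fixpoint of this operator. Let $(x,y)$ be any fixpoint. Then $y\le\Gamma(x)$ and $y=F(y,x)$, so $y=\Gamma(x)$. It follows that $x=F(x,\Gamma(x))$, whence $x\ge t$ and $y\le u$. □

## 4. The Size of the Well-Founded Model

By (1), truth in the well-founded model is expressed by $\forall\exists$-sentences of Presburger arithmetic, and is thus decidable. Such sentences are coNEXP-complete in general (Haase, 2014), and their least counterexamples can be doubly exponential. In this section we show that monotonicity keeps the numbers singly exponential.

The first step eliminates the numeric variables of a rule.

**Lemma 2** Let $A$ be an integer matrix with $d$ columns and rank $d$, whose $d\times d$ subdeterminants have absolute value at most $\Delta$. Let $b$ be an integer vector. Then $AK\le b$ has an integer solution if and only if it has one of the form $A_I^{-1}(b_I-r)$, where $A_I$ consists of $d$ independent rows and $r\in\{0,\dots,\Delta\}^d$.

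**Proof.** Call a row *tight* if its slack is at most $\Delta$. Choose an integer solution $K$ whose tight rows have maximum rank, and suppose that this rank is below $d$.

Extend a basis of the tight rows to $d-1$ independent rows of $A$, and let $g$ be their vector of cofactors. Then $g$ is orthogonal to the tight rows, $|A_ig|\le\Delta$ for every row $A_i$, and $A_ig\neq0$ for some $i$. Changing the sign of $g$, assume that $A_ig>0$. Add $g$ to $K$ for as long as the result is a solution. At the end, some row not orthogonal to $g$ is tight, and the old tight rows are still tight. This contradicts the choice of $K$. □

**Definition 2 (Similarity)** Fix positive integers $H$ and $Q$. A *form* is a linear function with integer coefficients of absolute value at most $H$. Two integer vectors are *similar* if they are congruent modulo $Q$ and, for every form, their values are equal, or both above $H$, or both below $-H$.

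We apply this notion to triples $(x,y,k)$ of two valuations and an integer. Two triples are similar if they have the same infinite entries and their vectors of finite entries are similar. Adding a vector to a triple changes only its finite entries.

**Lemma 3** One can compute $H$ and $Q$ in polynomial time so that each of the conditions
$$F(x,y)\le x,\qquad F(y,x)\le y,\qquad F_a(x,y)\ge k$$
has the same truth value on similar triples.

**Proof.** Write each numeric variable as the difference of two non-negative ones. Fix the infinite entries. Literals whose aggregate term is infinite then become true or false. Each condition is a Boolean combination of statements that some system $AK\le b$ has an integer solution. The matrix $A$ consists of rows taken from one rule together with the sign constraints, so it has full column rank. Up to sign and an additive constant, each entry of $b$ is zero, an entry of the triple, or the value of an aggregate term.

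For large enough $H$, every #min and #max selects the same argument on similar triples. So $b$ is the same affine function on both. By Lemma 2, solvability is a disjunction of conjunctions of linear inequalities and congruences in the finite entries. All their coefficients and constants have polynomial length, and we take $H$ to bound them. The moduli are subdeterminants of the matrices $A$. As the number of columns is bounded, there are polynomially many such subdeterminants, and we take $Q$ to be the absolute value of the product of the nonzero ones. □

Put $N=2n+1$ and
$$D=N!\,H^N,\qquad E=QD,\qquad B_0=H+2NHE.$$
These numbers have polynomial length. The next lemma finds a short direction along which a large vector can be moved without changing the conditions of Lemma 3.

**Lemma 4** Let $B\ge B_0$, and let $z$ be an integer vector of dimension at most $N$ with $|z_i|>DB$. There is an integer vector $e$ with $e_i\ne0$ and $\|e\|_\infty\le E$ such that:

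1. $e_jz_j\ge0$ for all $j$, and $e_j=0$ whenever $|z_j|\le B$;
2. every integer vector $z'$ with $\|z'-z\|_\infty\le E$ is similar to $z'+e$ and to $z'-e$.

**Proof.** By changing signs, assume that $z\ge0$. Among the forms $\lambda$ with $|\lambda(z)|\le B$ choose a maximal independent family, and let it make up the rows of a matrix $A$. Consider the linear program that maximizes $w_i$ subject to $Aw=Az$ and $w\ge0$.

By Cramer's rule, all entries of its basic solutions are at most $DB$. Since $z$ is feasible and $z_i>DB$, the program is unbounded. So the cone $\{w\ge0: Aw=0\}$ has an extreme ray with positive $i$-th entry. This ray contains an integer vector with entries at most $D$. Let $e$ be $Q$ times that vector.

Every form with $|\lambda(z)|\le B$ vanishes on $e$. Applied to the coordinates, this gives the first claim. Any other form differs from $\lambda(z)$ by at most $2NHE$ on each of $z'$, $z'+e$ and $z'-e$. It therefore keeps its sign and exceeds $H$ in absolute value. This gives the second claim. □

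Say that a valuation is *$B$-bounded* if its finite entries have absolute value at most $B$.

**Theorem 5** If $B\ge B_0$ and $x$ is $B$-bounded, then $\Gamma(x)$ is $DB$-bounded. Moreover, $t$ is $D^{n+1}B_0$-bounded.

**Proof.** *The bound on $\Gamma(x)$.* Let $y=\Gamma(x)$, and suppose that a finite entry of $y$ exceeds $DB$ in absolute value. Lemma 4, applied to the finite entries of $(x,y)$, gives a vector $e=(0,g)$ with $g\ne0$. By Lemma 3, both $y+g$ and $y-g$ satisfy the premise of the first implication in (1). Hence $y\le y+g$ and $y\le y-g$, which is impossible.

*The lower bound on $t$.* Iterate $x\mapsto F(x,\Gamma(x))$ transfinitely from the least valuation. The sequence increases to $t$. New entries leave $-\infty$ at no more than $n$ steps, all of them successor steps.

Suppose that the finite entries of the current $x$ are at least $-B$, where $B\ge B_0$. Let $y=\Gamma(x)$, and suppose that $F_a(x,y)\ge k$ for some integer $k$. As long as $(x,y,k)$ has a finite entry of absolute value above $DB$, subtract the vector given by Lemma 4. Each subtraction decreases the sum of the absolute values and yields a similar triple. It increases no entry of $x$, since the negative entries of $x$ are left unchanged.

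We end with a triple $(x',y',k')$ such that
$$x'\le x,\qquad F(y',x')\le y',\qquad F_a(x',y')\ge k'\ge-DB.$$
Then $y'\ge\Gamma(x')\ge\Gamma(x)$, and so $F_a(x,\Gamma(x))\ge F_a(x',y')\ge-DB$. Each of the at most $n$ steps thus multiplies the bound by at most $D$. The finite entries of $t$ are therefore at least $-D^nB_0$.

*The upper bound on $t$.* Let $B=D^nB_0$, and suppose that a finite entry of $t$ exceeds $DB$. Apply Lemma 4 to the finite entries of $(t,u)$, obtaining $e=(d,g)$. Then $d\ne0$. Also $d\ge0$, because the negative finite entries of $t$ are at least $-B$.

Let $y=\Gamma(t-d)$. The pair $(t-d,u-g)$ is similar to $(t,u)$, so (1) gives $y\le u-g$. Since $\Gamma$ is antimonotone, $y\ge u$. Thus
$$u\le y\le u-g.$$
In particular, $(t-d,y)$ has the same infinite entries as $(t,u)$ and lies within distance $E$ of it. By Lemma 4 it is similar to $(t,y+g)$. Hence $F(y+g,t)\le y+g$, and (1) gives $u\le y+g$. So $y=u-g$.

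We have shown that $(t-d,\Gamma(t-d))$ is similar to $(t,u)$. Therefore $F(t-d,\Gamma(t-d))\le t-d$. By (1) we get $t\le t-d$, a contradiction. □

**Remark 1** The proof does not use that the operator defining $\Gamma$ and the outer operator defining $t$ have the same rules. It holds, with the same constants, when they come from two different subsets of $\mathcal P$.

## 5. The Complexity of the Well-Founded Semantics

We consider data complexity: the program is fixed, and the input is a database together with a ground atom.

**Theorem 6** For every $\mathrm{LP}^{\mathcal A}_{\mathbb Z}$ program, truth and falsity in the well-founded model are in $\Pi_2^p$. The valuations $t$ and $u$ are computable in polynomial time with a $\Sigma_2^p$ oracle.

**Proof.** Let $B=D^{n+1}B_0$. Below, $x$ ranges over $B$-bounded valuations and $y$ over $DB$-bounded ones. We claim that
$$
\begin{aligned}
t_a\ge k&\iff \forall x\,\exists y\ \big[\,F(y,x)\le y\ \wedge\ (x_a\ge k\ \vee\ F(x,y)\not\le x)\,\big],\\
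u_a<k&\iff \forall x\,\exists y\ \big[\,F(y,x)\le y\ \wedge\ (y_a<k\ \vee\ F(x,y)\not\le x)\,\big].
\end{aligned}
$$
From left to right, take $y=\Gamma(x)$, which is in range by Theorem 5. If $F(x,y)\le x$, then $x\ge t$ and $y\le u$, as required. From right to left, take $x=t$. Every $y$ with $F(y,t)\le y$ satisfies $y\ge u$, and hence $F(t,y)\le t$. So the first disjunct must hold, which gives the claim.

The bracketed conditions amount to polynomially many integer programs in fixed dimension, and are decidable in polynomial time (Lenstra, 1983). The entries of $t$ and $u$ are found by binary search. □

The lower bound needs only functional rules. By a *circuit* we mean one built from integer constants with $\min$, $\max$ and $+$. Circuits compute monotone functions, but they can still inspect the digits of their input.

**Lemma 7** Given a CNF formula $\psi$ on $M\ge2$ variables, one can construct in polynomial time a circuit $step$ with the following property. For $0\le z<2^M$, we have $step(z)=z$ if the binary digits of $z$ satisfy $\psi$, and $step(z)=z-1$ otherwise.

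**Proof.** We first halve a number $s$ with $0\le s\le2^M$. Start from $(p,q)=(s,0)$. For $c=2^{M-2},\dots,2,1$ in turn, replace $(p,q)$ by
$$\big(\max(p-c,\ q+c),\ \min(p-c,\ q+c)\big).$$
This preserves $p+q=s$. It replaces the difference $\delta=p-q\in[0,4c]$ by $|\delta-2c|\in[0,2c]$. At the end $\delta\in\{0,1,2\}$, and so $\max(q,p-1)=\lfloor s/2\rfloor$.

Thus circuits of polynomial size compute $s_0=z$, $s_{j+1}=\lfloor s_j/2\rfloor$ and $r_j=\lfloor(s_j+1)/2\rfloor=s_j-s_{j+1}$. Let $\beta_i=r_i-s_{i+1}$, which is the $i$-th digit of $z$. Then
$$z+\beta_i=\sum_{j<i}r_j+2r_i,\qquad\qquad z-\beta_i=\sum_{j<i}r_j+2s_{i+1}.$$
The numbers $z-1+\beta_i$ and $z-\beta_i$ equal $z$ or $z-1$, according as the positive, respectively negative, literal on the $i$-th digit is true or false. Take their maximum within each clause, and the minimum over all clauses. □

**Theorem 8** Deciding whether $goal$ is true in the well-founded model of the following program is $\Pi_2^p$-complete, even on databases without numbers.
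$$
\begin{array}{l}
val(G)\ge 1\ \leftarrow\ one(G).\\
val(G)\ge -1\ \leftarrow\ minusone(G).\\
val(G)\ge \#\mathtt{max}\{val(I);val(J)\}\ \leftarrow\ max(G,I,J).\\
val(G)\ge \#\mathtt{min}\{val(I);val(J)\}\ \leftarrow\ min(G,I,J).\\
val(G)\ge \#\mathtt{sum}\{val(I);val(J)\}\ \leftarrow\ sum(G,I,J).\\
val(G)\ge -val(I)\ \leftarrow\ neg(G,I).\\
goal\ \leftarrow\ out(G),\ val(G)\ge0.
\end{array}
$$

**Proof.** Membership follows from Theorem 6. For hardness, let $\Phi=\forall\alpha\,\exists\beta\ \varphi(\alpha,\beta)$, with $\varphi$ in CNF. By adding a new universal variable, and its negation to every clause, we may assume that $\varphi(0,0)$ is true.

Read $\alpha$ and $\beta$ as numbers with $p$ and $r$ digits. Put $R=2^r$ and $M=p+r+2$. Call the interval $[4R\alpha,\,4R\alpha+R)$ *block* $\alpha$, and call $4R\alpha+\beta$ *good* if $\varphi(\alpha,\beta)$ holds. The good numbers are defined by a CNF formula on $M$ digits, and $0$ is good.

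Let $step$ be the circuit of Lemma 7 for this formula. Exchanging $\min$ with $\max$ and negating the constants gives a circuit $step^*$ with $step^*(w)=-step(-w)$ on the integers. The database describes the gates of the system
$$
\begin{aligned}
W&=\max\big(-X,\ step^*(W)\big),\\
X&=\min\big(2^M-1,\ \max(0,\ 5R+(-W))\big),\\
O&=X+(1-2^M),
\end{aligned}
$$
with output gate $O$. Constants are built from $\pm1$ by repeated addition. The only $neg$ gates are $-X$ and $-W$.

In the computation of $\Gamma(y)$, these two gates have the constant values $-y_X$ and $-y_W$. For $0\le j<2^M$, let $g(j)$ be the largest good number not exceeding $j$. If $0\le y_X<2^M$, then $\Gamma(y)_W$ is the least $w\ge-y_X$ with $step^*(w)\le w$, which is $-g(y_X)$. Hence
$$\Gamma(\Gamma(y))_X=h(y_X),\qquad\text{where }\ h(j)=\min\big(2^M-1,\ g(j)+5R\big).$$
If $y_X=-\infty$, then $\Gamma(\Gamma(y))_X=0$. By Proposition 1, $t_X$ is the limit of the sequence $0,h(0),h(h(0)),\dots$

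If $g(j)$ lies in block $\alpha$, then $g(j)+5R$ lies after block $\alpha+1$ and before block $\alpha+2$. Suppose that $\Phi$ is true. Then every block contains a good number, so the sequence passes all blocks and $t_X=2^M-1$. Suppose instead that some block $\alpha$ contains no good number. Then the sequence stays below $4R\alpha+2R$, so $t_X<2^M-1$. Thus $goal$ is true if and only if $\Phi$ is. □

Adding the rule $q\leftarrow\mathtt{not}\ goal$ shows that falsity is $\Pi_2^p$-complete as well.

**Corollary 9** A property of ordered databases without numbers, having at least two objects, is in $\Pi_2^p$ if and only if it is expressed by the truth of an atom in the well-founded model of an $\mathrm{LP}^{\mathcal A}_{\mathbb Z}$ program.

**Proof.** One direction is Theorem 6. For the other, reduce the property in polynomial time to the problem of Theorem 8, and encode the gates as tuples of objects of a fixed length. Each relation of the resulting database is a polynomial-time query. On ordered databases, such a query is defined by Datalog rules in which only database atoms are negated (Papadimitriou, 1985). Add these rules to the program of Theorem 8, with tuples in place of gates. The atoms they define have the same values in every $\Gamma(y)$ and occur only positively. The preceding proof therefore applies unchanged. □

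## 6. Tractable Programs

In this section programs are functional and may contain arbitrary tests. Tractability will depend only on how computed numbers flow into other numbers.

**Definition 3 (Components)** The *value graph* of $\mathcal P$ has an edge from $b$ to $a$ if $b$ occurs in $v$ for some rule with head $a\ge v$ or $a\ge-v$. Tests contribute no edges. A *component* is a strongly connected component $C$ of this graph. It is

- *max-sum* if, in the heads of the rules for $C$, no atom of $C$ occurs in a term $-v$, and each #min has at most one argument in $C$;

- *min-max* if, in these heads, each #sum has at most one argument in $C$;

- *signed* if the atoms from which $C$ is reachable can be given signs with the following property. For each such atom $a$, all atoms and nonzero integers in $v$ have the sign of $a$ in every head $a\ge v$, and the opposite sign in every head $a\ge-v$.

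Arguments are counted with multiplicity. Signs can be found in polynomial time, since the conditions on them are parity constraints.

All components in Example 1 are max-sum, for arbitrary edge weights. For the ground programs of Alviano et al. (2011), the value graph has no edges. The instances built for Theorem 8 have a component of none of the three kinds.

**Theorem 10** If each component of a functional program is max-sum, min-max or signed, then $t$ and $u$ are computable in polynomial time with an oracle for mean-payoff games. The oracle is used only for components that are neither max-sum nor signed. Conversely, solving mean-payoff games reduces in polynomial time to computing the well-founded model of a fixed program whose components are min-max.

The exact values of a mean-payoff game with integer rewards are computable by polynomially many arithmetic operations on numbers of polynomial length (Comin, 2026, Theorem 1, refining an algorithm of OpenAI). This gives the following consequence.

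**Corollary 11** If each component of a functional program is max-sum, min-max or signed, then its well-founded model is computable in polynomial time.

The rest of this section proves Theorem 10.

### 6.1 Removing Tests and Infinite Values

A *switch vector* is a vector of truth values, ordered by false $<$ true. Suppose that the outer and inner operators defining $t$ and $\Gamma$ are given in the form
$$G(S(x,y);\,x,y)\qquad\text{and}\qquad G'(S'(y,x);\,y,x).$$
Here $S$ and $S'$ return switch vectors, and $G$ and $G'$ are monotone in their switch vectors. All four maps are monotone in their first valuation and antimonotone in their second.

Replacing $S$ and $S'$ by constant vectors $\sigma$ and $\sigma'$ gives a *frozen* problem, whose solutions we denote by $\Gamma[\sigma']$ and $t[\sigma,\sigma']$. The map $\Gamma[\sigma']$ is monotone in $\sigma'$. The valuation $t[\sigma,\sigma']$ is monotone in $\sigma$ and antimonotone in $\sigma'$.

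**Lemma 12** With $m$ switches in total, $t$ and $\Gamma(t)$ can be found by $O(m^2)$ evaluations of $S$, $S'$ and frozen problems. Moreover, $t$ and every $\Gamma(x)$ are solutions of frozen problems.

**Proof.** To find $\Gamma(x)$, let $\sigma'_0$ be all false, and put
$$y_i=\Gamma[\sigma'_i](x),\qquad \sigma'_{i+1}=S'(y_i,x).$$
The vectors $\sigma'_i$ increase. By induction they stay below $S'(\Gamma(x),x)$, because this bound and (1) imply $y_i\le\Gamma(x)$. When they stabilize, $y_i$ is a fixpoint of the unfrozen operator, so $y_i=\Gamma(x)$. In particular,
$$\Gamma(x)=\Gamma[\sigma'](x)\quad\text{for }\sigma'=S'(\Gamma(x),x). \tag{2}$$

To find $t$, let $\sigma_0$ be all false and $\sigma'_0$ all true, and put
$$x_i=t[\sigma_i,\sigma'_i],\quad y_i=\Gamma(x_i),\quad \sigma_{i+1}=S(x_i,y_i),\quad \sigma'_{i+1}=S'(y_i,x_i).$$
The $\sigma_i$ increase and the $\sigma'_i$ decrease. We show by induction that $\sigma_i\le S(t,u)$ and $\sigma'_i\ge S'(u,t)$. These bounds and (2) give $\Gamma[\sigma'_i](t)\ge u$, and hence $G(\sigma_i;t,\Gamma[\sigma'_i](t))\le t$. So $x_i\le t$ and $y_i\ge u$, which gives the bounds for $i+1$.

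When both sequences stabilize, (2) gives $\Gamma[\sigma'_i](x_i)=y_i$. Then $x_i$ is a fixpoint of the unfrozen outer map, so $x_i=t$. □

First take one switch per rule, stating that its tests hold. The frozen problems are then given by two sets of rules without tests. By Lemma 12 and Remark 1, Theorem 5 holds for functional programs with arbitrary tests. Let $B=D^{n+1}B_0$ be the resulting bound on $t$.

Next fix signs for each signed component. If the finite entries of $x$ and $y$ respect these signs, with zero counted as having either sign, then so do those of $F(x,y)$. Suprema preserve this property. It therefore holds for $t$, and for $\Gamma(x)$ whenever it holds for $x$. For each atom $a$, let $J_a$ and $J'_a$ be the parts of $[-B,B]$ and $[-DB,DB]$ that respect all signs given to $a$.

For an interval $[l,h]$, define a *rounding* map on $\overline{\mathbb Z}$. It fixes $-\infty$, sends values above $h$ to $+\infty$, and sends every other value $w$ to $\max(l,w)$. Let $\rho$ and $\rho'$ apply this map entrywise, for the intervals $J_a$ and $J'_a$. Both are monotone and never decrease their argument.

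We may replace the inner operator by $\rho'\circ F$ and the outer one by $\rho\circ F$. Indeed, let $x$ be in the range of $\rho$. Then $\rho'$ fixes $\Gamma(x)$, so $\Gamma(x)$ is still the least inner fixpoint. Likewise $\rho$ fixes $t$, so $t$ is a fixpoint of the new outer map. Any fixpoint $x$ of that map lies in the range of $\rho$ and satisfies $F(x,\Gamma(x))\le x$, so $x\ge t$.

Now apply Lemma 12 to the rounded operators. Besides the switches for the rules, use two switches per atom, stating that the value $w$ to be rounded satisfies $w>-\infty$ and $w>h$. If the second is true, the result is $+\infty$. If both are false, it is $-\infty$. Otherwise it is $\max(l,\min(h,w))$. All switches can be evaluated in polynomial time.

In a frozen problem, each entry is thus an infinite constant or is confined to a finite interval. Infinite constants can be simplified away. After substituting $z=-y$, we obtain a *two-block system*
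$$x=f(x,z),\qquad z=g(x,z).$$
Every equation has the form $v=\max(l_v,\min(h_v,e_v))$, where $e_v$ is built from variables and integers with $\min$, $\max$ and $+$. The solution takes the greatest fixpoint in $z$ as a function of $x$, and then the least fixpoint in $x$. Computing $\Gamma[\sigma'](x)$ is the special case in which $x$ is constant.

### 6.2 Solving the Components

Suppose that the equations for some set of variables mention no other variables. Then they can be solved first, and their solution substituted into the remaining equations. This is the principle of Bekić (1984), applied to the inner and then to the outer fixpoint.

We can therefore treat the components in topological order, with the variables of earlier components replaced by constants. There are three cases.

- In a max-sum component the two blocks are independent. Both $x$ and $-z$ are least solutions of systems in which every $\min$ has a constant argument.

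- In a min-max component every sum has a constant argument.

- In a signed component, consider the variables $x_a$ for positive atoms and $z_a$ for negative atoms. Their equations contain only such variables and non-negative constants. The remaining variables are non-positive and depend only on one another. Negating them gives another non-negative system, with the roles of least and greatest fixpoints exchanged.

The next three lemmas handle these cases in order.

**Lemma 13** If every $\min$ has a constant argument, the least solution of a one-block system is computable in polynomial time.

**Proof.** Introduce a variable for each subterm. Each of the $m$ resulting equations is a constant, a binary maximum, a binary sum, or a *cap* $\min(v,c)$. The least solution $w^*$ is finite. Call a cap *saturated* if its value in $w^*$ is its constant. Replacing a saturated cap by that constant leaves $w^*$ unchanged. So it suffices to find either $w^*$ or a saturated cap.

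Iterate all equations from $-\infty$ for $m+1$ rounds, obtaining $w^1,\dots,w^{m+1}$. We are done if the last round changes nothing, or if some cap reaches its constant. Otherwise, trace an increase backwards. This gives variables $v_1,\dots,v_{m+1}$ such that $v_k$ increases in round $k$ and is an argument of $v_{k+1}$. Moreover, $w^{k+1}(v_{k+1})=w^k(v_k)$ unless $v_{k+1}$ is a sum.

Choose $i<j$ with $v_i=v_j$, and put $\delta_k=w^*(v_k)-w^k(v_k)$. Then $\delta_j<\delta_i$. For $i\le k<j$ we have $\delta_{k+1}\ge\delta_k$, unless $v_{k+1}$ is a cap with some constant $c$. In that case $\delta_{k+1}$ is the minimum of $\delta_k$ and the *margin* $c-w^{k+1}(v_{k+1})$.

So there is a cap on this cycle. Let $\mu$ be the least margin. From $\delta_i>\delta_j\ge\min(\delta_i,\mu)$ we get $\delta_i>\mu$. Hence $\delta_k\ge\mu$ throughout the cycle, and the cap with margin $\mu$ is saturated. □

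**Lemma 14** If every sum has a constant argument, a two-block system can be solved in polynomial time with an oracle for mean-payoff games.

**Proof.** By binary search, it suffices to decide whether $v_0\ge k$ in the solution.

Form a graph whose $m$ vertices are the variables and the occurrences of subterms. A variable has an edge to its right-hand side. Players Max and Min choose an argument at $\max$ and $\min$ vertices, respectively. A subterm $e+c$ has an edge of weight $c$ to $e$. All other weights are zero, and constants are sinks.

In the *threshold game*, play starts at $v_0$ with a counter equal to $k$, and the weights traversed are subtracted from the counter. At a sink $c$, Max wins if $c$ is at least the counter. He wins an infinite play if it visits $x$-variables only finitely often. At a variable $v$, Max can win at once if the counter is at most $l_v$, and Min can do so if it exceeds $h_v$. This is the model-checking game (Emerson & Jutla, 1991) of the finite Boolean system whose variables are the statements $v\ge j$. So Max wins it if and only if $v_0\ge k$.

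We turn the graph into a mean-payoff game. Multiply all weights by $4m^2$. Add $-m$ to each edge leaving an $x$-variable, and $+1$ to each edge leaving a $z$-variable. From each sink $c$ add a return edge to $v_0$, of weight $4m^2(c-k)+2m^2$. No simple cycle now has weight zero:

- A simple cycle without a return edge is positive if and only if its original weight is positive, or its original weight is zero and it contains no $x$-variable.
- A simple cycle with a return edge from $c$ is positive if and only if its original weight plus $c$ is at least $k$.

By positional determinacy (Ehrenfeucht & Mycielski, 1979), one player has a positional strategy under which all simple cycles reachable from $v_0$ have his sign. The oracle tells us which player this is. Let him follow this strategy in the threshold game, except that he wins at once whenever the counter permits.

A play that follows the strategy up to a sink decomposes into simple cycles and a simple path. The path and the return edge form a simple cycle. By the two items above, he wins such a play.

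Consider an infinite play. If the player is Max, all its cycles have original weight at least $0$, and those through an $x$-variable have weight at least $1$. Infinitely many visits to $x$-variables would drive the counter to $-\infty$, and he would have won at once. If the player is Min, all cycles without an $x$-variable have original weight at most $-1$. With only finitely many visits to $x$-variables the counter would tend to $+\infty$, and she would have won at once. So the same player wins both games. □

**Lemma 15** If all constants are non-negative, a two-block system can be solved in polynomial time, for either order of the two fixpoints.

**Proof.** For $k\ge1$, translate each subterm $e$ into a monotone Boolean formula $e_k$ that expresses $e\ge k$. A variable $v$ becomes a Boolean variable $v_k$, and a constant becomes a truth value. The operations $\min$ and $\max$ become $\wedge$ and $\vee$, and
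$$(e+e')_k\ =\ e_k\ \vee\ e'_k\ \vee\bigvee_{0<j<k}(e_j\wedge e'_{k-j}).$$
Put each $v_k$ in the block of $v$, for $k$ up to the largest $h_v$. The Boolean vectors that encode numbers form a complete sublattice, on which this system agrees with the original one. So the two systems have the same solution.

Level $k$ depends only on levels up to $k$, so the levels can be solved in increasing order. Before level $k$ is solved, we know which subterms have value below $k-1$, and we know their values. Call these subterms *settled*. The last disjunct above is then a constant:

- if neither summand is settled, it is true exactly when $k\ge2$;
- if one is settled, it is true exactly when that summand is positive;
- if both are settled, it is true exactly when their sum is at least $k$.

Each level is thus a Boolean two-block system of polynomial size, solvable by iteration. Consecutive levels have the same system, unless a new subterm has been settled or $k$ has passed $1$, a constant, or the sum of two settled values. There are polynomially many such events, and we can jump from each to the next. □

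**Proof of Theorem 10.** Section 6.1 reduces the computation of $t$ and $u$ to polynomially many two-block systems, whose numbers have polynomial length. Lemmas 13–15 solve them component by component.

For the converse, describe a mean-payoff game by a database, and consider the program
$$
\begin{array}{l}
credit(V)\ge0\ \leftarrow\ vertex(V).\\
via(V,W)\ge\#\mathtt{sum}\{credit(W);\,-R\}\ \leftarrow\ edge(V,W,R).\\
credit(V)\ge\#\mathtt{min}\{via(V,W):edge(V,W,R)\}\ \leftarrow\ maxvertex(V).\\
credit(V)\ge\#\mathtt{max}\{via(V,W):edge(V,W,R)\}\ \leftarrow\ minvertex(V).
\end{array}
$$
Its components are min-max. As it has no negation, $t=u$ is the least solution of these inequalities, which gives the minimum initial credits of the associated energy game. A credit is finite exactly when the mean-payoff value of the vertex is non-negative (Brim, Chaloupka, Doyen, Gentilini, & Raskin, 2011). The exact values follow by binary search with shifted and scaled rewards. □

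## 7. Related Work

Kemp and Stuckey (1991), Van Gelder (1992), and Ross and Sagiv (1997) proposed semantics for recursive aggregates that create values. Pelov, Denecker, and Bruynooghe (2007) gave a general well-founded semantics that also covers infinite domains. Alviano et al. (2011) showed that, for monotone and antimonotone aggregates over a finite universe, it agrees with their definition by unfounded sets. We have taken that definition over unchanged, and Proposition 1 is a routine adaptation of the alternating fixpoint of Van Gelder (1993).

Several of our tools have precedents.

- Lemma 2 is a standard proximity argument. Haase, Krishna, Madnani, Mishra, and Zetzsche (2024) use such a statement for quantifier elimination.
- The folding step in Lemma 7 resembles the iterated tent maps of Telgarsky (2016).
- Gawlitza and Seidl (2007) solve integer equations with $\min$, $\max$ and $+$ by strategy iteration.
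- Lemma 13 is essentially the algorithm of Gawlitza, Leroux, Reineke, Seidl, Sutre, and Wilhelm (2009). We included a proof to make the section self-contained.
- Gawlitza and Seidl (2009) relate nested integer fixpoints to total-payoff games. The perturbation in Lemma 14 follows the reduction from parity games to mean-payoff games (Jurdziński, 1998).
- Seidl (1996) treats least and greatest solutions of equations over the natural numbers, the one-block case of Lemma 15.

### 7.1 Comparison with Limit Datalog

The use of numeric facts as bounds, and semi-grounding, are due to Kaminski et al. (2017). The data complexity of limit programs is coNP-complete without negation and $\Delta_2^p$-complete with stratified negation (Kaminski et al., 2018). The bounds on values in those papers concern one least fixpoint at a time, with all negated atoms already evaluated. Theorem 5 bounds a least fixpoint whose operator contains a second one, recomputed at every step.

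Those papers also identify tractable fragments, whose recursion corresponds to our max-sum components. Theorem 10 permits such components to depend on one another, and on themselves, through negation in tests. It also adds the two other kinds of component.

Kaminski et al. (2020) capture $\Pi_2^p$ by adding disjunctive heads, under the stable model semantics and with negation on numeric predicates stratified. Corollary 9 reaches the same class without disjunction, and with a unique model. Their undecidability result concerns a different semantics. Note also that the linearity condition of Kaminski et al. (2018) admits multiplication by values computed in lower strata, which our language does not.

## 8. Conclusion

The well-founded semantics remains decidable when recursive aggregates create integers and negation is unrestricted, provided that numeric atoms express bounds and arithmetic is linear. Its values have polynomial length, its data complexity is $\Pi_2^p$-complete, and it captures that class on ordered databases.

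For functional programs, the hardness comes from the flow of numbers and not from the conditions in rule bodies. Polynomial time is retained whenever every cycle of values avoids minimization and negation, or avoids adding two recursive values, or keeps a consistent sign.

We have not determined the combined complexity, nor treated products of computed values. We have also made no attempt to optimize the polynomial bounds, and the algorithms have not been implemented.
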